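\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\kd}{k_{\mathrm{dyad}}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of lattice partition recovery with dyadic CART}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a piece-wise constant signal on a $d$-dimensional lattice with $N$ sites, observed in Gaussian noise of variance $\sigma^2$. \citet{MYR} estimate its constancy regions by size-constrained dyadic CART followed by merging. Their main theorem bounds the localization error by a multiple of $\sigma^2k\log(N)/\kappa^2$, where $k$ is the dyadic complexity of the signal and $\kappa$ is its smallest jump. We give a short, self-contained proof, which shows that the error is in fact zero with high probability. The proof counts mislabelled sites and then applies the classical bound on the support of a low-degree polynomial on the Boolean cube. The published statement needs two provisos, which its proof uses tacitly: the minimal rectangle size must refer to an optimal dyadic partition, and the merging radius must be smaller than the distance between regions of equal value. We show that the statement is false if either is dropped. Without the provisos, we obtain the published rate by changing the procedure.
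\end{abstract}

\section{Introduction}

Let $L=\{1,\dots,n\}^d$, where $d\ge2$ and $n\ge2$ is a power of two. The data are
\begin{equation}\label{eq:model}
y_i=\theta^*_i+\epsilon_i,\qquad i\in L,
\end{equation}
with an unknown piece-wise constant signal $\theta^*$ and independent $\mathcal N(0,\sigma^2)$ errors $\epsilon_i$. Partition recovery is the task of finding the regions on which $\theta^*$ is constant. \citet{MYR}, henceforth MYR, approach it in two steps. They run the dyadic classification and regression tree (DCART) method of \citet{Don}, allowing only rectangles with at least $\eta$ sites, and then merge nearby rectangles with similar means. Their main result, Theorem~2 in the arXiv numbering that we use throughout, states that this procedure is consistent.

We prove this result by a different route. Label each estimated rectangle by the most frequent value of $\theta^*$ on it. One comparison of objective values shows that fewer than $\eta$ sites are mislabelled. But two signals that are constant on dyadic rectangles of size at least $\eta$ either coincide or differ at $\eta$ or more sites. Hence no site is mislabelled, and the analysis of the merging step reduces to a comparison of two Gaussian means.

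The rest of this section fixes the setting, lists the results and credits earlier work. Section~\ref{sec:main} states the main theorems and explains the two provisos. All proofs are in the appendices.

\medskip\noindent\textbf{Notation}\\
Put $N=n^d$ and $\tau=8\sigma^2\log N$. A \emph{rectangle} is a product of integer intervals $[a,b]$, and the members of a partition into rectangles are its \emph{cells}. The mean of a vector $v$ over a set $R$ is $\bar v_R$, and $\RSS(R)=\sum_{i\in R}(y_i-\bar y_R)^2$. Norms are Euclidean, and $\dist(A,B)=\min_{i\in A,j\in B}\|i-j\|$. Sites at distance one are \emph{neighbours}, and connectedness refers to this relation. We set $\min\emptyset=\infty$ and $1/\infty=0$.

\subsection{Problem setup}

\begin{definition}[Regions and model parameters]\label{def:par}
The \emph{regions} of $\theta^*$ are the connected components of its level sets. They form a partition $\Lambda^*$ of $L$. Let $\kappa$ be the smallest gap between two distinct values of $\theta^*$, and let $D>1$ be the smallest distance between two distinct regions with the same value. A rectangular partition is \emph{associated} with $\theta^*$ if $\theta^*$ is constant on each cell. Having fixed one such partition $\Pi^*$, the \emph{reference partition}, put $\Delta=\min_{R\in\Pi^*}|R|$.
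\end{definition}

MYR build $\Lambda^*$ by gluing adjacent cells of $\Pi^*$ with equal values. This gives the partition above whenever distinct glued sets with equal values do not touch, as is intended in their separation condition. The localization error of an estimator $\widehat\Lambda$ is
\[
\dH(\widehat\Lambda,\Lambda^*)=\max_{A\in\Lambda^*}\min_{B\in\widehat\Lambda}|A\triangle B|.
\]

\noindent\textbf{The DCART estimator.} A \emph{dyadic partition} of a rectangle is obtained by repeatedly cutting a cell into equal halves along one coordinate. Let $\kd(\theta^*)$ be the least number of cells in a dyadic partition of $L$ associated with $\theta^*$, and call a partition attaining it \emph{optimal}. For a rectangular partition $\Pi$, put
\[
F_\lambda(\Pi)=\frac12\sum_{R\in\Pi}\RSS(R)+\lambda|\Pi|.
\]
DCART returns a minimizer $\widetilde\Pi$ of $F_\lambda$ over the dyadic partitions of $L$, together with the vector $\tilde\theta$ that equals $\bar y_R$ on each $R\in\widetilde\Pi$. The cell means are almost surely distinct, so we need not distinguish between a fitted partition and the level sets of the fitted vector.

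\subsection{Summary of results}

\noindent\textbf{One-sided consistency.} Theorem~\ref{thm:one} gives all three assertions of Theorem~1 of MYR, under the same hypotheses and with explicit constants.

\smallskip\noindent\textbf{Two-sided consistency.} Theorem~\ref{thm:two} concerns the two-step estimator of MYR, with their tuning. Under the two provisos stated in Section~\ref{sec:two}, it gives $\widehat\Lambda=\Lambda^*$. This implies the error bound of their Theorem~2 and also the sharper bound of their Corollary~4. The complete proof consists of the union bound~\eqref{eq:event}, Lemmas~\ref{lem:basic} and~\ref{lem:gap}, and Appendix~\ref{app:two}.

\smallskip\noindent\textbf{The provisos.} Section~\ref{sec:nec} shows by example that neither proviso can be dropped, so the unqualified statement cannot be proved for this estimator. Theorem~\ref{thm:site} obtains the published conclusion, under the published assumption on the signal alone, for unconstrained DCART with a different merging step. Neither result is needed for Theorem~\ref{thm:two}.

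\subsection{Related literature}

The closest work is MYR, to whom the estimator and the consistency statements are due. We know of no other proof of their main theorem, and we compare the two arguments in Appendix~\ref{app:comp}. Later work on localization treats other procedures, for example on general graphs \citep{YMR} and under spatial dependence \citep{BKM}.

Oracle inequalities for optimal trees are given by \citet{Don}, \citet{CG} and \citet{XGT}. Lemma~\ref{lem:basic} is an elementary inequality of this type. It controls the noise one rectangle at a time, a familiar device in change point analysis and segmented regression \citep[e.g.][]{WYR,DLV}. The principle that squared-error bounds yield localization bounds is developed by \citet{LSRT} and is also used by MYR.

Lemma~\ref{lem:gap} is classical in the theory of Boolean functions. A decision tree of depth $s$ computes a polynomial of degree at most $s$. A non-zero multilinear polynomial of that degree is non-zero on at least a fraction $2^{-s}$ of the cube, a bound that goes by the names of Reed--Muller and Schwartz--Zippel. See \citet{NS} and \citet[Chapter~3]{OD}. Our contribution is its application to partition recovery, which we have not seen elsewhere. The merging rule in Appendix~\ref{app:site} borrows the notion of core points from DBSCAN \citep{EKSX}.

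\section{Consistency of DCART for partition recovery}\label{sec:main}

All statements refer to model~\eqref{eq:model}.

\subsection{One-sided consistency: DCART}

For a rectangle $R$, let $S_R$ be a largest subset of $R$ on which $\theta^*$ is constant. Let $\theta^*_R$ be the restriction of $\theta^*$ to $R$, and let $\kappa_R\ge\kappa$ be the smallest gap between its distinct values.

\begin{theorem}\label{thm:one}
Let $\lambda\ge3\tau$. With probability at least $1-N^{-1}$,
\begin{align}
\sum_{R\in\widetilde\Pi}|R\setminus S_R|&\le8\kappa^{-2}\lambda\,\kd(\theta^*),\label{eq:global}\\
|R\setminus S_R|&\le8\kappa_R^{-2}\lambda\,\kd(\theta^*_R)\quad\text{for every }R\in\widetilde\Pi,\label{eq:local}\\
|\widetilde\Pi|&\le2\kd(\theta^*).\label{eq:count}
\end{align}
\end{theorem}

Taking $\lambda=C\sigma^2\log N$ with $C\ge24$ gives Theorem~1 of MYR.

\subsection{Two-sided consistency: The two-step estimator}\label{sec:two}

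\noindent\textbf{The two-step estimator.} The tuning parameters are $\lambda_1,\lambda_2>0$ and a cell size $\eta\ge1$. (With $\eta<1$ the second step would merge nothing.) Let $\mathcal P(\eta)$ be the set of dyadic partitions of $L$ in which every cell has at least $\eta$ sites. The first step computes a minimizer $\widehat\Pi$ of $F_{\lambda_1}$ over $\mathcal P(\eta)$. The second step joins two distinct cells $R,R'\in\widehat\Pi$ if $\dist(R,R')\le\eta$ and
\begin{equation}\label{eq:test}
\RSS(R\cup R')-\RSS(R)-\RSS(R')=\frac{|R|\,|R'|}{|R|+|R'|}\,(\bar y_R-\bar y_{R'})^2<2\lambda_2 .
\end{equation}
The equality here is the usual analysis of variance identity. Each connected component of the resulting graph contributes the union of its cells to the output $\widehat\Lambda$.

\medskip\noindent\textbf{The statement of MYR.} Put $\rho=\kappa^{-2}\sigma^2\kd(\theta^*)\log N$. Their Assumption~1 is that, for a large constant $c$,
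\begin{equation}\label{eq:assume}
D\ge c\rho\qquad\text{and}\qquad\Delta\ge c\rho .
\end{equation}
Their tuning is
\begin{equation}\label{eq:tune}
\lambda_1=C_1\sigma^2\log N,\qquad\lambda_2=C_2\kd(\theta^*)\sigma^2\log N,\qquad c_1\rho\le\eta\le\Delta/c_2 .
\end{equation}
Their Theorem~2 asserts that, for suitable absolute constants and with probability at least $1-N^{-c'}$,
\begin{equation}\label{eq:claim}
|\widehat\Lambda|=|\Lambda^*|\qquad\text{and}\qquad\dH(\widehat\Lambda,\Lambda^*)\le C\rho .
\end{equation}
The statement does not say which reference partition defines $\Delta$, and it does not relate $\eta$ to $D$. We make both points explicit.
\begin{itemize}
\item[(P1)] The reference partition $\Pi^*$ is an optimal dyadic partition.
\item[(P2)] The merging radius satisfies $\eta<D$.
\end{itemize}
Appendix~\ref{app:comp} indicates where the original proof needs each of them. The next theorem allows any dyadic reference partition and also describes what happens when (P2) fails.

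\begin{theorem}\label{thm:two}
Let $\Pi^*$ be a dyadic partition associated with $\theta^*$, with $k$ cells and smallest cell size $\Delta$. Let $\lambda_1,\lambda_2\ge3\tau$, and let $\eta\ge1$ satisfy
\begin{equation}\label{eq:eta}
16\,\kappa^{-2}\max\{k\lambda_1,\lambda_2\}\le\eta\le\Delta .
\end{equation}
Then, with probability at least $1-N^{-1}$,
\[
\widehat\Lambda=\Lambda^*\quad\text{if }\eta<D,\qquad\qquad|\widehat\Lambda|<|\Lambda^*|\quad\text{if }\eta\ge D .
\]
\end{theorem}

To recover the theorem of MYR, take any $C_1,C_2\ge24$, $c_1\ge16\max\{C_1,C_2\}$ and $c_2\ge1$. Under (P1) we have $k=\kd(\theta^*)$, so \eqref{eq:tune} implies \eqref{eq:eta}. Under (P2) we then obtain \eqref{eq:claim} with $C=0$. Their Corollary~4 follows as well, without its boundary regularity assumption.

The role of \eqref{eq:assume} is only to ensure that a suitable $\eta$ exists. If $c>c_1$, then $\eta=\max\{1,c_1\rho\}$ satisfies both \eqref{eq:eta} and (P2). If all regions have different values, then $D=\infty$ and (P2) holds for every $\eta$.

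Exact recovery does not conflict with the minimax lower bound in Proposition~3 of MYR. That bound uses signals with $\kappa^2\Delta=\sigma^2\log(N)/6$, which \eqref{eq:eta} excludes.

\subsection{Necessity of the provisos}\label{sec:nec}

By Theorem~\ref{thm:two}, the conclusion fails when $\eta\ge D$, and this can happen under \eqref{eq:assume}, \eqref{eq:tune} and (P1). Take $d=2$, $\sigma=1$ and $\theta^*_i=\mathbf 1\{n/4<i_1\le n/2\}$. The three strips form an optimal dyadic partition, with $\rho=3\log N$, $\Delta=n^2/4$ and $D=n/4+1$. For large $n$, condition \eqref{eq:assume} holds and \eqref{eq:tune} permits $\eta=n>D$.

Without (P1), the size constraint can make the true boundary impossible to follow. No choice of constants repairs this.

\begin{proposition}\label{prop:counter}
Let $d=2$ and fix any $c,c_1,c_2,C>0$. For all large $n$ there are a signal, a non-dyadic reference partition and a noise level such that \eqref{eq:assume} holds, the range of $\eta$ in \eqref{eq:tune} is non-empty, and
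\[
\dH(\widehat\Lambda,\Lambda^*)>C\rho
\]
for every $\eta$ in that range, all $\lambda_1,\lambda_2$ and every realization of the data.
\end{proposition}

\section{Conclusions}

The size constraint was introduced by MYR to rule out small spurious cells. It also keeps distinct candidate signals far apart, so that an error count below $\eta$ forces exact recovery. Our proofs use only a tail bound for fixed linear combinations of the errors. The theorems therefore hold, with the same constants, for independent centred sub-Gaussian errors with variance proxy $\sigma^2$.

MYR remark that their results extend to searches over all hierarchical or all rectangular partitions. Theorems~\ref{thm:one} and~\ref{thm:site} extend with the same proofs, once $\kd$ is replaced by the corresponding complexity. Lemma~\ref{lem:gap} is specific to dyadic cells, and we claim no such extension of Theorem~\ref{thm:two}. We also leave open their question of whether the factor $\kd(\theta^*)$ in \eqref{eq:assume} is needed.

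\appendix

\section{Comparison with the original proof}\label{app:comp}

MYR deduce their Theorem~2 from the five-step proof of their Theorem~5. That proof rests on their Theorem~1, on seven auxiliary lemmas, and on a Gaussian supremum bound of \citet{CG} combined with a union bound over partitions. Much of the work concerns the sets $R\setminus S_R$, which could bias a cell mean, connect two regions or disconnect one.

Here the only probabilistic step is a union bound over two Gaussian variables per rectangle. Lemma~\ref{lem:gap} then shows that the sets $R\setminus S_R$ are empty, so the bias estimates and the geometric case analysis are no longer needed.

The provisos enter the original proof as follows. The lemmas of MYR compare unconstrained DCART with an optimal dyadic partition. The same comparison for the constrained estimator requires that partition to lie in $\mathcal P(\eta)$, which is what (P1) and $\eta\le\Delta$ provide. Next, Step~4 in the proof of their Theorem~5 treats cells from the same region and cells from regions with different values. Cells from distinct regions with the same value can be kept apart only by the distance criterion, which requires (P2).

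\section{Proofs of main results}

For a rectangle $R$, put
\[
V(R)=\sum_{i\in R}(\theta^*_i-\bar\theta^*_R)^2,\qquad W(R)=\sum_{i\in R}\epsilon_i(\theta^*_i-\bar\theta^*_R).
\]
All the theorems are proved on the event
\begin{equation}\label{eq:event}
\mathcal E=\bigl\{\,|R|\,\bar\epsilon_R^{\,2}\le\tau\ \text{ and }\ W(R)^2\le\tau V(R)\ \text{ for every rectangle }R\subset L\,\bigr\}.
\end{equation}
Each of these inequalities has the form $\langle\epsilon,v\rangle^2\le\tau\|v\|^2$ for a non-random vector $v$. It therefore fails with probability at most $2e^{-\tau/(2\sigma^2)}=2N^{-4}$. There are at most $N^2$ rectangles and $N\ge4$, so $\mathbb P(\mathcal E^c)\le4N^{-2}\le N^{-1}$. The two lemmas used below are proved in Appendix~\ref{app:aux}.

\subsection{One-sided consistency}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:basic}, with $\Pi=\widetilde\Pi$ and $\Pi'$ an optimal dyadic partition, gives \eqref{eq:global} and \eqref{eq:count}. Now let $R\in\widetilde\Pi$, and let $\Pi'$ be an optimal dyadic partition of $R$ for $\theta^*_R$. Replacing $R$ by the cells of $\Pi'$ turns $\widetilde\Pi$ into another dyadic partition, so $F_\lambda(\{R\})\le F_\lambda(\Pi')$. The lemma with $\Pi=\{R\}$ gives \eqref{eq:local}.
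\end{proof}

\subsection{Two-sided consistency}\label{app:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\textbf{Step 1: $\theta^*$ is constant on every cell of $\widehat\Pi$.}
Since $\eta\le\Delta$, we have $\Pi^*\in\mathcal P(\eta)$, and hence $F_{\lambda_1}(\widehat\Pi)\le F_{\lambda_1}(\Pi^*)$. Let $g$ be the vector that takes, throughout each $R\in\widehat\Pi$, the value of $\theta^*$ on $S_R$. By Lemma~\ref{lem:basic} and \eqref{eq:eta}, $g$ and $\theta^*$ differ at no more than $8\kappa^{-2}\lambda_1k<\eta$ sites. By Lemma~\ref{lem:gap}, $g=\theta^*$.

\smallskip\noindent\textbf{Step 2: two cells satisfy \eqref{eq:test} exactly when $\theta^*$ has the same value on both.}
For distinct $R,R'\in\widehat\Pi$, put $w=(|R|^{-1}+|R'|^{-1})^{-1}\ge\eta/2$. On $\mathcal E$,
\[
w(\bar\epsilon_R-\bar\epsilon_{R'})^2\le2w\Bigl(\frac{\tau}{|R|}+\frac{\tau}{|R'|}\Bigr)=2\tau<2\lambda_2 .
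\]
If the two values agree, this is \eqref{eq:test}. If they differ, then $\kappa^2\eta\ge16\lambda_2$ gives
\[
\sqrt w\,|\bar y_R-\bar y_{R'}|\ge\kappa\sqrt{\eta/2}-\sqrt{2\lambda_2}\ge\sqrt{2\lambda_2},
\]
so \eqref{eq:test} fails.

\smallskip\noindent\textbf{Step 3: conclusion.}
Rectangles are connected, so by Step~1 each cell lies in one region. By Step~2 and $\eta\ge1$, neighbouring sites of a region lie in the same cell or in joined cells. Thus each region is contained in one member of $\widehat\Lambda$. By Step~2 again, there is a pair of joined cells from different regions if and only if $D\le\eta$. Both assertions follow.
\end{proof}

\subsection{Necessity of the provisos}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix an integer $t>2C/c_1$. Let $s$ be the largest even integer with $(t+1)s\le n$, so that $s\to\infty$ with $n$. Let $\theta^*$ be the indicator of the staircase
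\[
A=\bigcup_{u=1}^t\,[us,n]\times[(t+1-u)s,n].
\]
The regions are $A$ and $L\setminus A$, so $\kappa=1$ and $D=\infty$. To form $\Pi^*$, cut $L$ into strips just before the first coordinates $s,2s,\dots,ts$, and cut each strip along the boundary of $A$. Then $\Delta\ge(s-1)^2$. Choose $\sigma$ so that $\rho=2/c_1$. For large $n$, condition \eqref{eq:assume} holds and the range in \eqref{eq:tune} is $2\le\eta\le\Delta/c_2$, which is non-empty.

The corner $p_u=(us,(t+1-u)s)\in A$ has even coordinates. Since $\eta\ge2$, its cell in $\widehat\Pi$ has a side of length at least two, and such a side of a dyadic cell starts at an odd integer. The cell therefore contains a site $q_u\in\{p_u-(1,0),\,p_u-(0,1)\}$, and $q_u\notin A$. Any $B\in\widehat\Lambda$ contains both or neither of $p_u$ and $q_u$, so one of them lies in $A\triangle B$. The $t$ pairs are disjoint, whence $|A\triangle B|\ge t>C\rho$.
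\end{proof}

\section{A site-wise two-step estimator}\label{app:site}

This appendix obtains \eqref{eq:claim} from \eqref{eq:assume} for an arbitrary reference partition. By Proposition~\ref{prop:counter}, the estimator has to change. Start from the unconstrained fit $\tilde\theta$, choose $\delta>0$, and put
\[
b=\lfloor4\lambda\,\kd(\theta^*)/\delta^2\rfloor,\qquad r=\max\{1,2b\}.
\]
Say that sites $i$ and $j$, possibly equal, are \emph{linked} if $\|i-j\|\le r$ and $|\tilde\theta_i-\tilde\theta_j|\le2\delta$. A \emph{core} site is one linked to more than $b$ sites. Take the connected components of the link graph on the core sites, and add each remaining site to an arbitrary component. Call the result $\check\Lambda$. If there is no core site, set $\check\Lambda=\{L\}$.

\begin{theorem}\label{thm:site}
Let $\lambda\ge3\tau$ and $\delta\le\kappa/9$. Suppose that $D>6b$ and that every region has more than $2b$ sites. Then, with probability at least $1-N^{-1}$, we have $|\check\Lambda|=|\Lambda^*|$ and $\dH(\check\Lambda,\Lambda^*)\le b$.
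\end{theorem}

With $\lambda=C_1\sigma^2\log N$ and $\delta=\kappa/9$ we have $b\le324C_1\rho$. Every region has at least $\Delta$ sites, whatever the reference partition. Hence \eqref{eq:assume} with $c>1944C_1$ yields \eqref{eq:claim} for $\check\Lambda$. This rate requires knowing $\kappa$ up to a constant factor. For comparison, the pruning of unconstrained DCART in Theorem~5 of MYR loses a further factor $\kd(\theta^*)$ in both the assumption and the rate.

\begin{proof}
On $\mathcal E$, Lemma~\ref{lem:basic} gives
\[
\|\tilde\theta-\theta^*\|^2=\sum_{R\in\widetilde\Pi}\bigl\{V(R)+|R|\,\bar\epsilon_R^{\,2}\bigr\}\le\sum_{R\in\widetilde\Pi}V(R)+\tau|\widetilde\Pi|\le4\lambda\,\kd(\theta^*).
\]
Call $i$ \emph{good} if $|\tilde\theta_i-\theta^*_i|\le\delta$. All but at most $b$ sites are good, so every region contains a good site. Two good sites of one region are linked whenever they are within distance $r$.

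A good site lies in a connected subset of its region with $2b+1$ sites. At least $b+1$ of these are good, and all are within distance $2b$ of it. So every good site is core. Along a self-avoiding path in a region, successive good sites are at most $b+1\le r$ steps apart. So the good sites of a region all lie in one component.

Every core site $i$ is linked to some good site $a(i)$, and we take $a(i)=i$ if $i$ is good. Suppose that core sites $i$ and $j$ are linked. Then
\[
|\theta^*_{a(i)}-\theta^*_{a(j)}|\le\delta+3\cdot2\delta+\delta<\kappa .
\]
Moreover, $\|a(i)-a(j)\|$ is at most $6b$ if $b\ge1$, and at most $1$ if $b=0$. In both cases it is less than $D$, so $a(i)$ and $a(j)$ lie in the same region. It follows that each component contains good sites from exactly one region. This matches components with regions bijectively, and matched sets differ only at sites that are not good.
\end{proof}

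\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:basic}
Let $\lambda\ge3\tau$. Let $\Pi$ and $\Pi'$ be rectangular partitions of a rectangle $Q$, with $\theta^*$ constant on each cell of $\Pi'$. On $\mathcal E$, the inequality $F_\lambda(\Pi)\le F_\lambda(\Pi')$ implies
\[
\sum_{R\in\Pi}V(R)+2\lambda|\Pi|\le4\lambda|\Pi'|\qquad\text{and}\qquad\sum_{R\in\Pi}|R\setminus S_R|\le8\kappa_Q^{-2}\lambda|\Pi'| .
\]
\end{lemma}

\begin{proof}
Expanding the square gives, for every rectangle $R$,
\[
\RSS(R)-\sum_{i\in R}\epsilon_i^2=V(R)+2W(R)-|R|\,\bar\epsilon_R^{\,2}.
\]
For $R\in\Pi'$ the right side is at most $0$, since $V(R)=W(R)=0$. For $R\in\Pi$ it is at least $V(R)/2-3\tau$, since on $\mathcal E$ we have $2|W(R)|\le2\sqrt{\tau V(R)}\le V(R)/2+2\tau$. Subtracting $\sum_{i\in Q}\epsilon_i^2$ from both sides of $2F_\lambda(\Pi)\le2F_\lambda(\Pi')$ therefore yields
\[
\sum_{R\in\Pi}\bigl\{V(R)/2-3\tau+2\lambda\bigr\}\le2\lambda|\Pi'| .
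\]
As $3\tau\le\lambda$, the first bound follows.

No value of $\theta^*$ occurs more than $|S_R|$ times in $R$. So for each $i\in R$ there are at least $|R\setminus S_R|$ sites $j\in R$ with $|\theta^*_i-\theta^*_j|\ge\kappa_Q$. Hence
\[
|R\setminus S_R|\le\frac{\kappa_Q^{-2}}{|R|}\sum_{i,j\in R}(\theta^*_i-\theta^*_j)^2=2\kappa_Q^{-2}V(R).
\]
Summing over $R\in\Pi$ gives the second bound.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\Pi,\Pi'\in\mathcal P(\eta)$. Let $f$ be constant on each cell of $\Pi$, and let $g$ be constant on each cell of $\Pi'$. Then either $f=g$, or $f$ and $g$ differ at $\eta$ or more sites.
\end{lemma}

\begin{proof}
Identify a site $i$ with the string $x\in\{0,1\}^{\log_2N}$ of binary digits of $i_1-1,\dots,i_d-1$. Each halving of a cell fixes one more digit. So the indicator of a cell with $N2^{-s}$ sites is a product of $s$ factors $x_t$ or $1-x_t$, in distinct variables. Consequently
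\[
h=f-g=\sum_Jc_J\prod_{t\in J}x_t,
\]
where the sum is over sets $J$ of digit positions with $N2^{-|J|}\ge\eta$.

If $h\ne0$, choose a largest $J$ with $c_J\ne0$. Fixing the digits outside $J$ divides $L$ into $N2^{-|J|}\ge\eta$ disjoint blocks. Sum $(-1)^{\sum_{t\in J}x_t}h(x)$ over any one block. Every other monomial of $h$ omits some variable in $J$ and so contributes zero. The sum is therefore $\pm c_J\ne0$, and each block contains a site at which $h\ne0$.
\end{proof}

\end{document}
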